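\documentclass[11pt,leqno]{article}
\usepackage{amsmath, amsthm, amssymb, times, bm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\cplx}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\aone}{{\mathbb A}^1}
\newcommand{\bpi}{\bm{\pi}}
\newcommand{\adj}{\operatorname{adj}}
\renewcommand{\O}{{\mathcal O}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{remintro}[thmintro]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{{\bf An elementary construction of the rank $2$ vector bundles\\ on the algebraic $11$-sphere}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Asok and Fasel that every rank $2$ complex topological vector bundle on the affine quadric $Q_{11}$ is algebraizable. The bundles are obtained from an explicit $2 \times 6$ matrix of integer polynomials, and no $\aone$-homotopy theory is used.
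\end{abstract}

\section{Introduction}
Let $X$ be a smooth complex variety and $X^{an}$ the associated complex manifold. Each algebraic vector bundle on $X$ has an underlying topological vector bundle on $X^{an}$, and on isomorphism classes of rank $r$ bundles this gives a map
\[
{\mathfrak R}_{r,X}: {\mathcal V}_r(X) \longrightarrow {\mathcal V}_r^{top}(X).
\]
The bundles in its image are said to be algebraizable. We are concerned with the quadric $Q_{11} \subset {\mathbb A}^{12}$ with equation $x_1y_1 + \cdots + x_6y_6 = 1$, which has the homotopy type of $S^{11}$. Our purpose is to give an elementary proof of the following result of Asok and Fasel \cite[Theorem 1]{AF17}.

\begin{thmintro}
\label{thmintro:main}
The map ${\mathfrak R}_{2,Q_{11}}$ is onto. Consequently, $Q_{11}$ carries indecomposable algebraic vector bundles of rank $2$.
\end{thmintro}

\begin{remintro}
The argument of \cite{AF17} uses the $\aone$-homotopy classification of vector bundles to turn the problem into one about homotopy sheaves of $SL_2$. It then compares a motivic spectral sequence with a topological one, drawing on Morel's computations for motivic spheres and on the analysis of $\bpi_3^{\aone}({\mathbb A}^3 \setminus 0)$ in \cite{AF15}. Later, Asok, Fasel and Hopkins \cite{AFH} used $p$-local $\aone$-homotopy theory to lift the classes $\alpha_1 \in \pi_{2p}(S^3)$; the case $p=5$ concerns the $5$-primary part of the present problem. Bundles of rank $5$ and $4$ on $Q_{11}$ are classified in \cite{AF14} and \cite{LY}, again by motivic methods. The proof below uses none of these results. It consists of calculations with $2 \times 2$ matrices, one computation of a degree, and the classical homotopy groups listed in \eqref{eqn:groups}.
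\end{remintro}

The idea is to count. There are $15$ topological bundles of rank $2$ on $S^{11}$. A unimodular row of length $6$ on $Q_{11}$ has a degree, and its kernel, a bundle of rank $5$, remembers this degree modulo $120 = 8 \cdot 15$. It therefore suffices to find a row of degree $8$ whose kernel is the sum of a trivial bundle and a bundle $E$ of rank $2$: pulling back $E$ along self-maps of degrees $1,\ldots,15$ then gives $15$ topologically distinct bundles. The row is supplied by a statement about arbitrary rings.

\begin{thmintro}[See Subsection \ref{ss:element}]
\label{thmintro:splitting}
Let $R$ be a commutative ring, let $z_1,z_2,z_3 \in R$, and let $B = (b_{ij})$ be a symmetric $3 \times 3$ matrix over $R$ with $\det B \equiv 1$ modulo $(z_1,z_2,z_3)$. Then
\[
(b_{11},\ b_{12},\ b_{13}^2,\ z_1,\ z_2,\ z_3)
\]
is homotopic to a unimodular row whose kernel has a free direct summand of rank $3$.
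\end{thmintro}

\begin{remintro}
Theorem \ref{thmintro:splitting} is modeled on the fact that a unimodular row $(x_1^2,x_2,x_3)$ has free kernel, due to Swan--Towber, Krusemeyer and Suslin \cite{ST,Kru,Sus}. The matrix $A$ of Subsection \ref{ss:eight} is a form of their completion; on $S^5$ it is a known generator of $\pi_5(SU(3))$ (see \cite{PR}). The block $N$ in \eqref{eqn:M} imitates a corner of $A$. Two further ideas are borrowed. Placing frames side by side is James' intrinsic join \cite{Jam}, and using a symplectic form to get two free summands from one is classical (cf.\ \cite{Bas}). For other results on free summands and on symplectic completions, see \cite{GW} and \cite{Sye}.
\end{remintro}

Section \ref{s:splitting} proves Theorem \ref{thmintro:splitting}, and Section \ref{s:bundles} deduces Theorem \ref{thmintro:main}. Section \ref{s:explicit} records formulas for $E$, which answers the request for explicit representatives in \cite[\S 4]{AF17}.

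\subsubsection*{Notation/Preliminaries}
A row or column over a commutative ring $R$ is {\em unimodular} if its entries generate the unit ideal, or equivalently, if it is non-zero over every residue field. We write $P(w)$ for the kernel of a unimodular row $w: R^n \to R$. Two rows are {\em homotopic} if they are the values at $t=0$ and $t=1$ of a unimodular row over $R[t]$. Vector bundles on $Q_{11}$ are identified with finitely generated projective modules over $\cplx[Q_{11}]$.

Elements of $R^n$ are columns. Let $I$ be the $2 \times 2$ identity matrix, let $J = \left(\begin{smallmatrix} 0 & 1 \\ -1 & 0 \end{smallmatrix}\right)$, and put $\langle \xi,\eta \rangle = \xi^{\top} J \eta = \xi_1\eta_2 - \xi_2\eta_1$ for $\xi,\eta \in R^2$. For a $2 \times 2$ matrix $F$ with adjugate $\adj(F)$, and for $\alpha,\beta \in R$, we will use without comment the identities
\begin{align*}
FJF^{\top} &= \det(F)\,J, & \adj(F) &= -JF^{\top}J, \\
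\xi\eta^{\top} - \eta\xi^{\top} &= \langle \xi,\eta \rangle\,J, & \det(\alpha J + \beta\,\xi\xi^{\top}) &= \alpha^2.
\end{align*}

\section{Splitting off free summands}
\label{s:splitting}
In this section $R$, $B$ and the $z_i$ are as in Theorem \ref{thmintro:splitting}. We deform the given row into the first row of a $2 \times 6$ matrix $M$, and then show that the kernel of $M$ has both a symplectic form and a unimodular element.

\subsection{A $2 \times 6$ matrix}
\label{ss:matrix}
Choose a relation $\det B + az_1 + a_2z_2 + a_3z_3 = 1$, and write
\[
B = \begin{pmatrix} D & \lambda \\ \lambda^{\top} & b \end{pmatrix}, \qquad s = z_1, \qquad
\xi = \begin{pmatrix} z_2 \\ -a_3 \end{pmatrix}, \qquad \eta = \begin{pmatrix} z_3 \\ a_2 \end{pmatrix},
\]
where $D$ is a symmetric $2 \times 2$ matrix. Set
\[
d = \det D, \qquad \mu = DJ\lambda, \qquad \delta = \langle \xi,\eta \rangle, \qquad m = as + bd, \qquad \rho = 1+m.
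\]
Since $\det B = bd - \lambda^{\top}\adj(D)\lambda = bd + \langle \lambda,\mu \rangle$, the chosen relation reads
\begin{equation}
\label{eqn:relation}
\langle \lambda,\mu \rangle + \delta = 1 - m.
\end{equation}
Define $M$ by means of three $2 \times 2$ blocks:
\begin{equation}
\label{eqn:M}
M = (\,D \mid N \mid G\,), \qquad N = sJ + \rho\,\lambda\lambda^{\top}, \qquad G = (\,\xi \mid \rho\eta\,).
\end{equation}

\begin{lem}
\label{lem:homotopy}
The first row of $M$ is homotopic to $(b_{11},b_{12},b_{13}^2,z_1,z_2,z_3)$.
\end{lem}

\begin{proof}
With $\rho_t = 1+tm$, the two rows are the values at $t=1$ and $t=0$ of
\[
(b_{11},\ b_{12},\ \rho_t b_{13}^2,\ s + t\rho_t b_{13}b_{23},\ z_2,\ \rho_t z_3).
\]
Suppose this row vanishes over a residue field of $R[t]$. Its first two entries give $d=0$ and the next two give $s=0$. Thus $m=0$ and $\rho_t = 1$. The first row of $B$ and all the $z_i$ then vanish, contrary to the hypothesis on $\det B$.
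\end{proof}

\subsection{A symplectic form}
\label{ss:form}
The symmetry of $B$ enters through the following computation.

\begin{lem}
\label{lem:form}
The map $M: R^6 \to R^2$ is surjective, and its kernel $K$ has a non-degenerate alternating form.
\end{lem}

\begin{proof}
Consider the block matrices
\[
\Omega_0 = \begin{pmatrix} 0 & -J & 0 \\ -J & 0 & 0 \\ 0 & 0 & J \end{pmatrix}, \qquad
W = \begin{pmatrix} bJD \\ aI \\ 0 \end{pmatrix}, \qquad
\Omega = \Omega_0 + WJW^{\top}.
\]
The matrix $\Omega$ is alternating. We have $\Omega_0^2 = -1$ and $W^{\top}\Omega_0W = -ab(D - D) = 0$. Hence $\Omega\Omega_0 = -1 + WJW^{\top}\Omega_0$ differs from $-1$ by a matrix of square zero, and $\Omega$ is invertible.

From $DJN^{\top} = sD + \rho\,\mu\lambda^{\top}$, $NJD = -sD - \rho\,\lambda\mu^{\top}$ and \eqref{eqn:relation} we obtain
\[
M\Omega_0M^{\top} = -DJN^{\top} - NJD + GJG^{\top} = \rho\,\bigl(\langle \lambda,\mu \rangle + \delta\bigr)J = (1-m^2)J.
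\]
On the other hand, $MW = bdJ + aN = mJ + a\rho\,\lambda\lambda^{\top}$ has determinant $m^2$. Therefore
\[
M\Omega M^{\top} = (1-m^2)J + m^2J = J,
\]
and in particular $M$ is surjective. It also follows that $R^6$ is the direct sum of $K$ and the image of $\Omega M^{\top}$. These two summands are orthogonal for the non-degenerate alternating form $\omega(u,u') = u^{\top}\Omega^{-1}u'$, so $\omega$ is non-degenerate on $K$.
\end{proof}

\subsection{A unimodular element}
\label{ss:element}
Any $2 \times 3$ matrix $(\,F \mid \zeta\,)$ annihilates the column $(\adj(F)\zeta,\, -\det F)$. After some column operations, we divide $M$ into two such matrices for which these columns have no common zero.

\begin{lem}
\label{lem:element}
The kernel $K$ contains a unimodular column $v \in R^6$.
\end{lem}

\begin{proof}
Put $f = 1 - \langle \lambda,\eta \rangle$ and
\[
\lambda' = \lambda + f\delta\,\xi, \qquad N' = sJ + \rho\,\lambda'\lambda'^{\top}, \qquad \eta' = \rho\eta + f(1+\delta)\mu.
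\]
The entries of $N'-N$ are multiples of $\rho\delta = \det G$, so its columns are combinations of the columns of $G$. Moreover, $\mu$ is a combination of the columns of $D$. Thus elementary column operations take $M$ to $M' = (\,D \mid N' \mid \xi \mid \eta'\,)$, and it is enough to treat $M'$. As $\det N' = s^2$, the kernel of $M'$ contains the column
\[
v' = \bigl(\adj(D)\xi,\ \adj(N')\eta',\ -d,\ -s^2\bigr).
\]

Suppose $v'$ vanishes over a residue field of $R$. There $d=s=0$, so $m=0$, $\rho=1$ and $\langle \lambda,\mu \rangle = 1-\delta$. Also $\langle \xi,\mu \rangle = -\lambda^{\top}\adj(D)\xi = 0$. Consequently
\begin{align*}
\langle \lambda',\eta' \rangle &= \langle \lambda,\eta \rangle + f(1+\delta)\langle \lambda,\mu \rangle + f\delta\langle \xi,\eta \rangle \\
&= (1-f) + f(1-\delta^2) + f\delta^2 = 1.
\end{align*}
But then $\lambda' \neq 0$ and $\adj(N')\eta' = -J\lambda'\lambda'^{\top}J\eta' = -J\lambda' \neq 0$, a contradiction.
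\end{proof}

\begin{proof}[Proof of Theorem \ref{thmintro:splitting}]
Some linear form on $K$ takes the value $1$ on $v$, so by Lemma \ref{lem:form} there is $u \in K$ with $\omega(v,u) = 1$. The elements $v$ and $u$ span a hyperbolic plane. If $E$ is its orthogonal complement in $K$, then $K \cong E \oplus R^2$. Let $w$ be the first row of $M$. Since $M$ is surjective, its second row maps $P(w)$ onto $R$, with kernel $K$. Hence
\[
P(w) \cong K \oplus R \cong E \oplus R^3,
\]
and Lemma \ref{lem:homotopy} finishes the proof.
\end{proof}

\section{Rank $2$ bundles on $Q_{11}$}
\label{s:bundles}
We now take $R = \cplx[Q_{11}]$. Projection to the $x$-coordinates makes $Q_{11}^{an}$ a bundle of affine spaces over $\cplx^6 \setminus 0$, so the embedding $S^{11} \to Q_{11}^{an}$ given by $x \mapsto (x,\bar{x})$ is a homotopy equivalence. A unimodular row $w$ of length $6$ over $R$ restricts to a map $S^{11} \to \cplx^6 \setminus 0$, whose degree we denote by $\deg w$. Homotopic rows have the same degree.

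\subsection{The topological input}
\label{ss:topology}
Isomorphism classes of rank $r$ complex vector bundles on $S^{11}$ correspond, by clutching, to elements of $\pi_{10}(U(r))$. We need three such groups, for which see \cite[Chapter XIV]{Tod}, \cite{Bot58} and \cite{Bot59} respectively:
\begin{equation}
\label{eqn:groups}
\pi_{10}(U(2)) \cong \pi_{10}(S^3) \cong \Z/15, \qquad \pi_{10}(U(5)) \cong \Z/120, \qquad \pi_{10}(U(6)) = 0.
\end{equation}

\begin{lem}
\label{lem:120}
Let $w$ and $w'$ be unimodular rows of length $6$ over $R$. Then $P(w)$ and $P(w')$ are topologically isomorphic if and only if $\deg w \equiv \deg w' \pmod{120}$.
\end{lem}

\begin{proof}
Over $S^{11}$, the unitary frame bundle of $P(x_1,\ldots,x_6)$ is the fibration $U(5) \to U(6) \to S^{11}$. Its class generates the image of the boundary map $\pi_{11}(S^{11}) \to \pi_{10}(U(5)) \cong \Z/120$, which is onto because $\pi_{10}(U(6)) = 0$. The bundle $P(w)$ is the pullback of this one along $w/|w|$, so its class is $\deg w$ times a fixed generator.
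\end{proof}

\subsection{A row of degree $8$}
\label{ss:eight}
Let $q = x_1y_1 + x_2y_2 + x_3y_3$, and define
\[
A = \begin{pmatrix}
x_1^2 & x_1x_2 - y_3 & x_1x_3 + y_2 \\
x_1x_2 + y_3 & x_2^2 & x_2x_3 - y_1 \\
x_1x_3 - y_2 & x_2x_3 + y_1 & x_3^2
\end{pmatrix}, \qquad B = AA^{\top}.
\]
The matrix $A$ is the sum of $(x_ix_j)$ and a singular alternating matrix with adjugate $(y_iy_j)$, so $\det A = \sum_{i,j \leq 3} x_ix_jy_iy_j = q^2$. Thus $B$ is symmetric, and $\det B = q^4$ is congruent to $1$ modulo $(x_4,x_5,x_6)$.

\begin{prop}
\label{prop:eight}
The row $(b_{11},b_{12},b_{13}^2,x_4,x_5,x_6)$ has degree $8$.
\end{prop}

\begin{proof}
On setting $y_i = \bar{x}_i$, the matrices $A$, $A^{\top}$ and $B$ become maps $\cplx^3 \setminus 0 \to GL_3(\cplx)$. The first rows of $A$ and $A^{\top}$ are
\[
(x_1^2,\ x_1x_2 \mp \bar{x}_3,\ x_1x_3 \pm \bar{x}_2).
\]
Scaling the terms $x_1x_2$ and $x_1x_3$ down to $0$ introduces no zeros. Hence both rows have the degree of $(x_1^2, \mp\bar{x}_3, \pm\bar{x}_2)$, which is $2$. Addition in $\pi_5(GL_3(\cplx))$ is induced by matrix multiplication, and passing to the first row is a homomorphism to $\pi_5(\cplx^3 \setminus 0)$. Therefore $(b_{11},b_{12},b_{13})$ has degree $2+2 = 4$.

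It follows that $\varphi = (b_{11},b_{12},b_{13}^2): \cplx^3 \to \cplx^3$, whose only zero is the origin, has local degree $8$ there. The same then holds for $\varphi \times \mathrm{id}: \cplx^6 \to \cplx^6$, whose restriction to $S^{11}$ is the row in question.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmintro:main}]
Theorem \ref{thmintro:splitting} and Proposition \ref{prop:eight} give a unimodular row $w$ of degree $8$ and an algebraic vector bundle $E$ of rank $2$ with $E \oplus \O^3 \cong P(w)$. For each $j \geq 1$ the row $(x_1,\ldots,x_5,x_6^j)$ is unimodular, so it gives the $x$-coordinates of a morphism $g_j: Q_{11} \to Q_{11}$, and $g_j$ has topological degree $j$. Set $E_j = g_j^*E$. Then
\begin{equation}
\label{eqn:Ej}
E_j \oplus \O^3 \cong P(w \circ g_j), \qquad \deg(w \circ g_j) = 8j.
\end{equation}
By Lemma \ref{lem:120}, no two of $E_1,\ldots,E_{15}$ are topologically isomorphic. By \eqref{eqn:groups}, the set ${\mathcal V}_2^{top}(Q_{11})$ has exactly $15$ elements, so these bundles exhaust it. Finally, line bundles on $S^{11}$ are trivial, so the topologically non-trivial bundles $E_1,\ldots,E_{14}$ are indecomposable.
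\end{proof}

\subsection{Complements}
The next two remarks relate the construction to other statements in \cite{AF17}. They play no role in the proof above.

\begin{rem}
By \eqref{eqn:Ej} and Lemma \ref{lem:120}, the bundle $E_j \oplus \O^3$ is non-trivial unless $15$ divides $j$, whereas $E_j \oplus \O^4$ is always trivial; compare \cite[\S 4]{AF17}. In particular, each $E_j$ has trivial determinant. Under the standard identification of oriented rank $2$ bundles on $Q_{11}$ with elements of $\bpi_{4,6}^{\aone}(SL_2)(\cplx)$ (see \cite{AF14,AHW}), the $E_j$ therefore lift all $15$ elements of $\pi_{10}(S^3)$. This recovers the surjectivity of complex realization stated in \cite[Theorem 5]{AF17}.
\end{rem}

\begin{rem}
Our count shows that $\pi_{10}(U(2)) \to \pi_{10}(U(5)) \cong \Z/120$ is injective with image the multiples of $8$. So $8$ is the least positive degree of a row whose kernel has a free summand of rank $3$. It also follows that the rank $2$ bundle belonging to degree $24$ has order $5$ in $\pi_{10}(S^3)$. Thus the multiple $24\iota$ in \cite[Lemma 3.1.2]{AF17} yields the $5$-primary part, and should be replaced by $8\iota$ to obtain a generator.
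\end{rem}

\section{Explicit formulas}
\label{s:explicit}
The bundle $E$ is isomorphic to $v^{\perp}/Rv$, where $v^{\perp}$ is formed in $(K,\omega)$, and this description can be written out in full. Take $B = AA^{\top}$, put $c = 1+q+q^2+q^3$, and in Subsection \ref{ss:matrix} choose
\[
s = x_4, \qquad a = cy_4, \qquad \xi = (x_5,\,-cy_6)^{\top}, \qquad \eta = (x_6,\,cy_5)^{\top}.
\]
With the notation of Lemma \ref{lem:element}, we have $N' - N = \rho\delta\,Y$ for $Y = f(\lambda\xi^{\top} + \xi\lambda^{\top}) + f^2\delta\,\xi\xi^{\top}$. Undoing the column operations turns $v'$ into
\[
v = \begin{pmatrix}
\adj(D)\xi - s^2f(1+\delta)J\lambda \\
\adj(N')\eta' \\
\adj(G)\,Y\adj(N')\eta' - (d,\,s^2)^{\top}
\end{pmatrix},
\]
and the proof of Lemma \ref{lem:form} gives $\Omega^{-1} = -\Omega_0 - \Omega_0WJW^{\top}\Omega_0$. Then $E$ is the middle cohomology of the complex
\[
\O \xrightarrow{\ \ v\ \ } \O^6 \xrightarrow{\ \left(\begin{smallmatrix} M \\ v^{\top}\Omega^{-1} \end{smallmatrix}\right)\ } \O^3.
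\]
All entries are polynomials with integer coefficients, and Section \ref{s:splitting} applies to any commutative ring, so $E$ is a vector bundle on $Q_{11}$ over $\Z$. For explicit integral formulas in a neighboring problem, that of representing the generator of $\pi_4(S^3)$, see the work of Fasel and Hornslien \cite{FH}.

\end{document}
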